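\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\X}{\wt{\bf X}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title{Trace reconstruction with circular strings of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In circular trace reconstruction each letter of an unknown circular string of length $n$ is kept with probability $p$, and the surviving letters are revealed only up to rotation. Narayanan and Ren showed that $\exp(\wt O(n^{1/3}))$ independent traces determine the string when $n$ is a prime or a product of two primes, and the other lengths have remained open. We prove this bound for every $n$. More precisely, $\exp(O((s/p)^{1/3}\log^{24}n))$ traces suffice for any string with at most $s$ nonzero letters. We then deduce that a circular string is determined by the multiset of its circular subwords of length $O(\sqrt n\log^{18}n)$.
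\end{abstract}

\maketitle

\section{Introduction}

Let $n,m\geq 2$, $[m]=\{0,\dots,m-1\}$ and $\Z_n=\Z/n\Z$. A circular string is a sequence $\x=(x_i)_{i\in\Z_n}$ with letters in $[m]$, considered up to rotation. Given $p\in(0,1]$, a trace $\X$ of $\x$ is produced by treating the letters independently as follows.
\begin{itemize}
\item (retention) With probability $p$ the letter stays on the circle.
\item (deletion) With probability $q=1-p$ it is removed, and its neighbors become adjacent.
\end{itemize}
The observer sees the resulting circular string, with no marked starting point. Equivalently, the observer reads it from a uniformly random letter. We ask how many independent traces are needed to find $\x$, up to rotation, with probability at least $1-\eps$.

For linear strings and fixed $p$, De, O'Donnell and Servedio \cite{DOS} and Nazarov and Peres \cite{NP} showed that $\exp(O(n^{1/3}))$ traces suffice. Hartung, Holden and Peres \cite{HHP} extended this to certain varying deletion probabilities, and Chase \cite{Chase} lowered the exponent to $1/5$, up to logarithms. Burudgunte, Valiant and Wang \cite{BVW2} recently obtained a quasipolynomial bound by working outward from the first position where two strings differ; see \cite{OAI1} for a sharper estimate. A circle has no such position.

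The circular problem was introduced by Narayanan and Ren \cite{NR}. They showed that it is at least as hard as the linear one, so the lower bound $n^{\Omega(\log\log n)}$ of \cite{OAI2} applies to it. For binary strings they proved the upper bound $\exp(O(n^{1/3}p^{-2/3}\log^{2/3}n))$ when $n$ has at most two prime factors, counted with multiplicity. They also proved that the arithmetic statement behind their argument is false for every other $n$. Burudgunte, Valiant and Wang \cite{BVW1} later showed that $\wt O(n^6)$ traces suffice for strings with a bounded number of ones. As far as we know, the restriction on $n$ for general strings has not been removed.

\subsection{Main result}

Our first theorem removes the restriction. Taking $s=n$ covers all strings.

\begin{theorem}\label{thm.main}
For each $m\geq2$ there is a constant $C$ with the following property. Let $n\geq2$, $1\leq s\leq n$, $p\in[n^{-2},1]$ and $\eps\in(0,1)$. Every circular string $\x\in[m]^{\Z_n}$ with at most $s$ nonzero letters can be reconstructed, with probability at least $1-\eps$, from
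\[
T=\Big\lceil \log(2/\eps)\,\exp\big(C(s/p)^{1/3}\log^{24}n\big)\Big\rceil
\]
independent traces.
\end{theorem}

Even for prime $n$, this improves the factor $p^{-2/3}$ of \cite{NR} to $p^{-1/3}$ and replaces $n^{1/3}$ by $s^{1/3}$, at the price of a higher power of $\log n$. We have not tried to optimize that power. The theorem concerns the number of traces and not the running time. We do not obtain a quasipolynomial bound for general circular strings, and that question stays open.

The \emph{circular $k$-deck} of $\x$ is the multiset of the $\binom nk$ circular strings, each taken up to rotation, that are obtained by keeping $k$ of its letters.

\begin{theorem}\label{thm.deck}
For each $m\geq2$ there is a constant $C$ such that, whenever $C\sqrt n\log^{18}n\leq k\leq n$, every circular string in $[m]^{\Z_n}$ is determined by its circular $k$-deck.
\end{theorem}

For linear strings, Krasikov and Roditty \cite{KR} proved that $k=O(\sqrt n)$ suffices. For binary circular strings, Luchinin, Puzynina and Rao \cite{LPR} showed that the threshold is $3n/4+O(1)$ if multiplicities are ignored. We know of no earlier sublinear bound for the circular deck.

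{\bf Outline of the paper:} We follow the scheme of \cite{HHP}, which goes back to \cite{DOS,NP}. Expectations of trace statistics are written as a polynomial with one factor for each letter, and subharmonicity shows that the polynomial cannot be too small everywhere near $1$. Section \ref{sec.id} gives the identity. We use subharmonicity on an arc in Section \ref{sec.arc}, and its discrete analog over Galois conjugates in Section \ref{sec.strong}. The first use shows that two strings with similar traces agree, up to a rotation $c_d$, at all Fourier frequencies of order $d$. For composite lengths the rotations $c_d$ may be incompatible. A product of six Fourier coefficients detects this, but it may involve frequencies far from $0$, which are too expensive to estimate directly. The new step is to choose an extremal such product (Section \ref{sec.rel}) and to isolate it using only values and derivatives of the polynomial near $1$ (Section \ref{sec.iso}). Sections \ref{sec.main} and \ref{sec.deck} prove the two theorems.

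{\bf Other sources:} Estimators for products of generating functions appear in \cite{Nar,NR}, and Lemma \ref{lem.orders} adapts an argument of \cite{NR}. The fact that moments of order at most six determine an integer sequence up to rotation, through sums of two or three units, is found in \cite{GM,BVW1}. For linear strings, the dependence $p^{-1/3}$ appears in \cite{DOS}, and the exponent $s^{1/3}$ for sparse strings in \cite{KMMP}.

\section{Preparatory Lemmas}

In this section $n$ exceeds a constant depending only on $m$; in particular $m\leq n$. Put $\Lambda=\log n$. We fix an integer $N\in\{1,\dots,n\}$ and a real number $L$ with $N^{1/3}\leq L\leq n$, and we set
\[
U=\{z\in\C\,:\,|z|\leq 1+1/n,\ |z-1|\leq 30/L\}.
\]
For a sequence $\ba=(a_j)_{j\in\Z_N}$ define
\[
P^{\ba}_j(z)=\sum_{h=0}^{N-1}a_{j+h}z^h,\qquad
F_{\ba}(z_1,\dots,z_k)=\sum_{j\in\Z_N}\prod_{l=1}^kP^{\ba}_j(z_l).
\]
For two such sequences let
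\[
\Delta(\ba,\bb)=\max\big\{|F_{\ba}(z)-F_{\bb}(z)|\,:\,1\leq k\leq\Lambda^{10},\ z\in U^k\big\}.
\]

\subsection{A polynomial identity}\label{sec.id}

Let $\y$ be a circular string of any length $\ell\geq0$. For $r\geq0$, $\zeta=(\zeta_0,\dots,\zeta_r)\in[m]^{r+1}$ and $u\in\C^r$ define
\[
\Psi^{\y}_\zeta(u)=\sum_{i}\ \sum_{0=h_0<h_1<\dots<h_r<\ell}\ \prod_{t=0}^r{\bf 1}\{y_{i+h_t}=\zeta_t\}\prod_{t=1}^ru_t^{\nu_t}.
\]
Here $i$ runs over the $\ell$ positions, and $\nu_t$ is the number of nonzero letters $y_{i+h}$ with $h_{t-1}<h<h_t$. Rotating $\y$ does not change this sum, so it can be computed from a trace.

\begin{lemma}\label{lem.id}
If $\X$ is a trace of $\x$ and $w\in\C^r$, then
\[
\E\,\Psi^{\X}_\zeta(w)=p^{r+1}\,\Psi^{\x}_\zeta(q+pw_1,\dots,q+pw_r).
\]
\end{lemma}

\begin{proof}
The cyclically ordered $(r+1)$-tuples of positions of $\X$ correspond to those of $\x$ whose letters are all retained. A given tuple is retained with probability $p^{r+1}$. Independently, each nonzero letter in its $t$-th gap contributes a factor $w_t$ if retained and $1$ if deleted. This factor has mean $q+pw_t$.
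\end{proof}

Suppose that $\x\in[m]^{\Z_n}$ has exactly $N$ nonzero letters, at positions $(i_j)_{j\in\Z_N}$ in cyclic order. Its \emph{gap sequence} $\ba$ is given by
\[
a_j=x_{i_j}+m\cdot(\text{length of the run of zeros following }i_j).
\]
The entries lie in $\{1,\dots,n^2\}$, and $\ba$ up to rotation determines $\x$ up to rotation.

\begin{lemma}\label{lem.exp}
Let $\x,\y\in[m]^{\Z_n}$ each have $N$ nonzero letters, and let $\ba,\bb$ be their gap sequences. There are $r\geq0$ and $k\geq1$ with $r\leq k\leq\Lambda^{10}$, a word $\zeta\in[m]^{r+1}$, and $u\in\C^r$ such that
\begin{equation}\label{e.u}
|u_t|\leq1+2k/n,\qquad |u_t-1|\leq 60k/L\qquad(1\leq t\leq r),
\end{equation}
and $|\Psi^{\x}_\zeta(u)-\Psi^{\y}_\zeta(u)|\geq n^{-5k}\Delta(\ba,\bb)$.
\end{lemma}

\begin{proof}
Take $k$ and $z\in U^k$ attaining the maximum in $\Delta(\ba,\bb)$. Put $\lambda(0)=m$, and $\lambda(v)=v$ for nonzero letters $v$. Then
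\[
P^{\ba}_j(z_l)=\sum_{h=0}^{n-1}\lambda(x_{i_j+h})\,z_l^{\nu(j,h)},
\]
where $\nu(j,h)$ counts the nonzero letters among $x_{i_j+1},\dots,x_{i_j+h}$.

Expand the product of these $k$ sums. In each term, list the distinct positive offsets as $h_1<\dots<h_r$ and put $h_0=0$. Record that the $l$-th offset is $h_{\pi(l)}$. Grouping the terms by $\pi$ and by the letters at these offsets gives
\[
F_{\ba}(z)=\sum_\pi\sum_{\zeta:\,\zeta_0\neq0}\Big(\prod_{l=1}^k\lambda(\zeta_{\pi(l)})\prod_{t\geq1:\,\zeta_t\neq0}u_t\Big)\Psi^{\x}_\zeta(u),
\qquad u_t=\prod_{l:\,\pi(l)\geq t}z_l.
\]
The same formula holds for $\bb$ and $\y$. It has at most $(k+1)^km^{k+1}$ terms, and each coefficient has modulus at most $2m^k$. The product of these two bounds is at most $n^{5k}$, so one term gives the stated difference. Finally, $|u_t|\leq(1+1/n)^k\leq1+2k/n$ and $|u_t-1|\leq2\sum_l|z_l-1|$, which gives \eqref{e.u}.
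\end{proof}

The rest of the section proves the following estimate.

\begin{proposition}\label{prop}
If $\ba,\bb\in\{1,\dots,n^2\}^{\Z_N}$ are not rotations of each other, then
\[
\Delta(\ba,\bb)\geq\exp(-L\Lambda^{24}).
\]
\end{proposition}

Fix such $\ba,\bb$ and write $\Delta=\Delta(\ba,\bb)$. We may assume that
\begin{equation}\label{e.small}
\Delta<\exp(-L\Lambda^8),
\end{equation}
since otherwise there is nothing to prove.

\subsection{One rotation for each order}\label{sec.arc}

Let $\Gamma=(\frac1N\Z)/\Z$ be the group of \emph{frequencies}. For $d\mid N$ let $\Gamma_d$ be its subgroup of order $d$. Write $e(\alpha)=e^{2\pi i\alpha}$, and call the distance $\|\alpha\|$ from $\alpha$ to $\Z$ the \emph{norm} of $\alpha$. Put $\wh a(\alpha)=\sum_ja_je(j\alpha)$, so that $|\wh a|\leq n^3$ and
\begin{equation}\label{e.P}
P^{\ba}_j(e(\alpha))=e(-j\alpha)\,\wh a(\alpha).
\end{equation}
For $t$ coprime to $d$, let $\sigma_t$ be the automorphism of $\Q(e(1/d))$ that sends $e(1/d)$ to $e(t/d)$. It maps $\wh a(\alpha)$ to $\wh a(t\alpha)$ for $\alpha\in\Gamma_d$. Hence the set $S=\{\alpha:\wh a(\alpha)\neq0\}$ consists of all frequencies whose order lies in some set $D$ of divisors of $N$. Note that $0\in S$.

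We use a theorem of Iwaniec \cite{Iw}: if $d$ has $r\geq1$ distinct prime factors, then any $Cr^2\log^2(2r)$ consecutive integers include one coprime to $d$, where $C$ is absolute. Put $J=\lceil\Lambda^3\rceil$. Since $n$ is large,
\begin{equation}\label{e.J}
\text{for every $d\leq n$, any $J$ consecutive integers include one coprime to $d$.}
\end{equation}

The next lemma is a simple form of a bound of Borwein and Erd\'elyi \cite{BE}. The proof follows \cite{NP}.

\begin{lemma}\label{lem.arc}
Let $Q\neq0$ be a polynomial with integer coefficients and $|Q|\leq H$ on the unit circle. For every integer $M\geq1$ we have $\max_{|\varphi|\leq\pi/M}|Q(e^{i\varphi})|\geq H^{1-M}$.
\end{lemma}

\begin{proof}
After dividing by a power of $z$ we have $|Q(0)|\geq1$. By the maximum principle, $\prod_{j=0}^{M-1}|Q(e(j/M)z)|\geq1$ for some $z$ with $|z|=1$. One of the points $e(j/M)z$ lies on the arc, and each other factor is at most $H$.
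\end{proof}

\begin{lemma}\label{lem.orders}
We have $|\wh a|=|\wh b|$. For each $d\in D$ there is an integer $c_d$ such that $\wh b(\alpha)=e(c_d\alpha)\wh a(\alpha)$ for all $\alpha$ of order $d$.
\end{lemma}

\begin{proof}
For $1\leq t\leq J+1$ consider
\[
Q(z)=z^{tN}(F_{\ba}-F_{\bb})(z,\dots,z,z^{-t}),
\]
where the argument $z$ is repeated $t$ times. This polynomial has integer coefficients and is bounded by $n^{3t+5}$ on the unit circle. Let $M=\lceil tL\rceil$. If $z=e^{i\varphi}$ with $|\varphi|\leq\pi/M$, then $z$ and $z^{-t}$ lie in $U$. So if $Q\neq0$, Lemma \ref{lem.arc} gives $\Delta\geq n^{-(3t+5)tL}$, contrary to \eqref{e.small}. Thus $Q=0$. Evaluating at $e(\alpha)$ and using \eqref{e.P}, we get
\begin{equation}\label{e.t}
\wh a(\alpha)^t\,\wh a(-t\alpha)=\wh b(\alpha)^t\,\wh b(-t\alpha)\qquad(\alpha\in\Gamma,\ 1\leq t\leq J+1).
\end{equation}
The case $t=1$ says that $|\wh a|=|\wh b|$.

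Fix $d\in D$ and let $\chi_0=\wh b(1/d)/\wh a(1/d)$. Let $t$ be the smallest integer greater than $1$ that is coprime to $d$. By \eqref{e.J}, $t\leq J+1$. Since $|\sigma_t\chi_0|=1$, equation \eqref{e.t} reads $\sigma_t\chi_0=\chi_0^t$. Some positive power $\sigma_t^j$ is the identity, so $\chi_0=\chi_0^{t^j}$, and $\chi_0$ is a root of unity.

The roots of unity in $\Q(e(1/d))$ are the numbers $\pm e(c/d)$. For even $d$ the sign can be absorbed into $c$. For odd $d$ we have $t=2$, and $\sigma_2\chi_0=\chi_0^2$ rules out the minus sign. Hence $\chi_0=e(c_d/d)$ for some $c_d$. Applying the automorphisms of $\Q(e(1/d))$ gives the claim.
\end{proof}

For $\alpha\in S$ of order $d$ we write $\chi(\alpha)=e(c_d\alpha)=\wh b(\alpha)/\wh a(\alpha)$.

\subsection{Most Fourier coefficients are not too small}\label{sec.strong}

Put $B=L\Lambda^{11}$. Call $\alpha\in S$ \emph{strong} if $|\wh a(\alpha)|\geq e^{-B}$, and \emph{weak} otherwise. If $\alpha$ is strong, then so is $-\alpha$.

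\begin{lemma}\label{lem.strong}
Every $\alpha\in S$ can be written as $\alpha=\alpha'+\beta_1+\dots+\beta_t$ with $0\leq t\leq J$, where all summands are strong, $\|\beta_l\|\leq1/L$, $\|\alpha-\alpha'\|\leq1/L$, and
\[
\chi(\alpha)=\chi(\alpha')\chi(\beta_1)\cdots\chi(\beta_t).
\]
\end{lemma}

\begin{proof}
Let $d$ be the order of $\alpha$. All summands will have order $d$, so the identity for $\chi$ will be automatic. Let $w$ be the number of weak frequencies of order $d$. If $w=0$, take $\alpha'=\alpha$.

Suppose $w\geq1$. The product of $\wh a$ over all frequencies of order $d$ is the field norm of a nonzero algebraic integer, so its modulus is at least $1$. As $|\wh a|\leq n^3$, this gives
\begin{equation}\label{e.weak}
w\leq3d\Lambda/B.
\end{equation}
In particular $d\geq L\Lambda^{10}/3\geq J^2L$. By \eqref{e.J}, there are at least $d/(2J^2L)$ integers $v\in[1,d/(JL)]$ coprime to $d$.

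Discard $v$ if $v/d$ is weak, or if $\alpha+tv/d$ is a weak frequency of order $d$ for some $1\leq t\leq J$. For fixed $t$ the numbers $tv$ lie in $[1,d]$, so they are distinct modulo $d$. Hence we discard at most $(J+1)w\leq6Jd\Lambda/B$ integers. This is less than $d/(2J^2L)$, so some $v$ remains.

Write $\alpha=u/d$. Multiplying by the inverse of $v$ modulo $d$ and using \eqref{e.J}, we find $1\leq t\leq J$ with $u+tv$ coprime to $d$. Take $\alpha'=\alpha+tv/d$ and $\beta_1=\dots=\beta_t=-v/d$.
\end{proof}

\subsection{An extremal relation}\label{sec.rel}

A \emph{relation} is a pair $(\alpha;W)$, where $\alpha=(\alpha_1,\dots,\alpha_6)\in S^6$ and $W$ is a finite sequence of strong frequencies of norm at most $1/L$, such that
\[
\sum_{i=1}^6\alpha_i+\sum_{\beta\in W}\beta=0,\qquad
\prod_{i=1}^6\chi(\alpha_i)\prod_{\beta\in W}\chi(\beta)\neq1.
\]
A \emph{competitor at $i$} of $(\alpha;W)$ is a relation $(\gamma;W)$, with the same $W$, such that $\gamma_l=\alpha_l$ for all $l<i$.

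\begin{lemma}\label{lem.rel}
There is a relation $(\alpha;W)$ with $6+|W|\leq\Lambda^{10}$ in which $\alpha_1,\dots,\alpha_6$ are strong, and which has the following property. If $\|\alpha_i\|>4/L$, then every competitor $(\gamma;W)$ at $i$ satisfies $\|\gamma_i\|>\|\alpha_i\|/4$.
\end{lemma}

\begin{proof}
We first find some relation. Suppose that $c_d\equiv c_{d'}$ modulo $\gcd(d,d')$ for all $d,d'\in D$. The Chinese remainder theorem then gives $c$ with $\wh b(\alpha)=e(c\alpha)\wh a(\alpha)$ on all of $\Gamma$. This means $b_j=a_{j-c}$, which is excluded. So there are $d,d'\in D$ with $c_d\not\equiv c_{d'}$ modulo $g=\gcd(d,d')$.

Modulo a power of an odd prime, every residue $v$ is a sum of two units, since one of $v-1$ and $v-2$ is a unit. It is therefore also a sum of three units. Modulo a power of $2$, even residues are sums of two units and odd residues are sums of three. By the Chinese remainder theorem, $1/g$ is a sum of two or three frequencies of order $d$. Likewise $-1/g$ is a sum of two or three frequencies of order $d'$. These frequencies sum to $0$, and the product of $\chi$ over them is $e((c_d-c_{d'})/g)\neq1$. Padding with zeros gives a relation with $W$ empty.

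To \emph{repair} an entry of a relation, apply Lemma \ref{lem.strong} to it, replace it by $\alpha'$, and append $\beta_1,\dots,\beta_t$ to $W$. The result is again a relation. The entry becomes strong and moves by at most $1/L$. Begin by repairing all six entries.

Now suppose that the last property in the lemma fails at $i$. Pass to a competitor with $\|\gamma_i\|\leq\|\alpha_i\|/4$, and repair its entries $i,\dots,6$. All six entries are again strong, and those before $i$ are unchanged. The new $i$-th entry has norm at most $\|\alpha_i\|/4+1/L<\|\alpha_i\|/2$.

Define the \emph{level} of a frequency $\gamma$ as the least integer $j\geq0$ with $\|\gamma\|\leq2^{j+2}/L$. Each step above lowers the vector of the six levels in the lexicographic order. There are at most $(2\Lambda)^6$ such vectors, so the process stops. At that time $|W|\leq6J(2\Lambda)^6\leq\Lambda^{10}-6$.
\end{proof}

Fix the relation $(\alpha;W)$ of Lemma \ref{lem.rel}. When $\|\alpha_i\|>4/L$, let $E_i$ be the set of $i$-th entries $\gamma_i\neq\alpha_i$ of competitors at $i$ for which $\|\gamma_i\|\leq2\|\alpha_i\|$. Note that $0\notin E_i$. We show next that competitors are spread so evenly that avoiding a small arc forces $E_i$ to be small.

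\begin{lemma}\label{lem.few}
If $\|\alpha_i\|>4/L$, then $|E_i|\leq L\Lambda$.
\end{lemma}

\begin{proof}
Put $\theta=\|\alpha_i\|$. Let $\tau$ be the number of divisors of $N$ and $\omega$ the number of its distinct prime factors, so that $2^\omega\leq\tau$. Fix a competitor $(\gamma;W)$ at $i$, and let $d_i,\dots,d_6$ be the orders of $\gamma_i,\dots,\gamma_6$. We count the elements of $E_i$ that come from competitors with these orders.

Consider the group
\[
H=\{(\eta_i,\dots,\eta_6)\in\Gamma_{d_i}\times\dots\times\Gamma_{d_6}\,:\,\eta_i+\dots+\eta_6=0\}.
\]
Its projection to the first coordinate is $\Gamma_M$ for some $M$. All competitors with these orders have their $i$-th entry in $\gamma_i+\Gamma_M$.

Choose $\eta\in H$ with $\eta_i=1/M$, and let $A=2\cdot3\cdot5\cdot7\cdot11\cdot13$. For $t\in\Z$, let $\gamma(t)$ be obtained from $\gamma$ by adding $tA\eta_l$ to $\gamma_l$ for each $l\geq i$. The sum of the entries does not change. So $(\gamma(t);W)$ is a competitor at $i$ provided the following two conditions hold.

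First, each $\gamma_l(t)$ with $l\geq i$ has order $d_l$. Its numerator over $d_l$ has the form $u+tAv$ with $u$ coprime to $d_l$. This condition therefore excludes no residue class of $t$ modulo the primes up to $13$, and at most six classes modulo each larger prime dividing $N$.

Second, the product of $\chi$ over $(\gamma(t);W)$ differs from $1$. Under the first condition this product is $X\psi^t$, where $X\neq1$ is its value at $t=0$ and $\psi=e(A\sum_{l\geq i}c_{d_l}\eta_l)$ is an $N$-th root of unity. If $\psi=1$, nothing is excluded. Otherwise the solutions of $X\psi^t=1$ lie in one class modulo the order of $\psi$, and hence in one class modulo some prime dividing $N$.

It is thus enough for $t$ to avoid $r_\ell$ classes modulo each prime $\ell\mid N$, where $r_\ell\leq\min(7,\ell/2)$. By inclusion--exclusion, the number of such $t$ among any $Y$ consecutive integers is at least
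\[
Y\prod_{\ell\mid N}(1-r_\ell/\ell)-\prod_{\ell\mid N}(1+r_\ell)\geq2^{-\omega}Y-8^\omega.
\]
This is positive for $Y=16^\omega+1\leq2\tau^4$. Represent $\gamma_i$ by a real number and start the $Y$ integers at $\lfloor-\gamma_iM/A\rfloor$. We obtain a competitor whose $i$-th entry has norm at most $YA/M$. By Lemma \ref{lem.rel}, $\theta/4<YA/M$. So $\gamma_i+\Gamma_M$ has at most $4\theta M+1\leq16YA+1$ points of norm at most $2\theta$.

There are at most $\tau^6$ choices of orders, so $|E_i|=O(\tau^{10})$. The divisor bound gives $\tau^{10}=O(N^{1/3})$. Since $N^{1/3}\leq L$ and $n$ is large, the lemma follows.
\end{proof}

\subsection{Isolating the relation}\label{sec.iso}

We say that a function $\phi:\Gamma\to\C$ has \emph{cost} at most $K$ if there is a complex measure $\mu$ on $U$, of total variation at most $K$, such that
\begin{equation}\label{e.cost}
\sum_{\gamma\in\Gamma}\phi(\gamma)e(h\gamma)=\int z^h\,d\mu(z)\qquad(0\leq h<N).
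\end{equation}
Since $|z|^h\leq3$ on $U$, Fourier inversion then gives $|\phi|\leq3K$.

By \eqref{e.P} and \eqref{e.cost} we have $\int P^{\ba}_j\,d\mu=\sum_\gamma\phi(\gamma)e(-j\gamma)\wh a(\gamma)$, and likewise for $\bb$. Suppose that $k\leq\Lambda^{10}$ and that $\phi_1,\dots,\phi_k$ have costs at most $K_1,\dots,K_k$. Integrating $F_{\ba}-F_{\bb}$ against the product of their measures gives
\begin{equation}\label{e.filter}
\Bigg|\sum_{\substack{\gamma\in S^k\\ \gamma_1+\dots+\gamma_k=0}}\Big(1-\prod_{l=1}^k\chi(\gamma_l)\Big)\prod_{l=1}^k\phi_l(\gamma_l)\,\wh a(\gamma_l)\Bigg|\leq\Delta\prod_{l=1}^kK_l.
\end{equation}

Define $\xi(\gamma)=1/(1-e(-\gamma))$ for $\gamma\neq0$, and $\xi(0)=0$. For distinct nonzero $\gamma,\gamma'\in\Gamma$ we have
\begin{equation}\label{e.xi}
\frac12\leq|\xi(\gamma)|=\frac1{2\sin(\pi\|\gamma\|)}\leq\frac n4,\qquad
|\xi(\gamma)-\xi(\gamma')|\geq\frac1n.
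\end{equation}
The last inequality holds because $|\xi(\gamma)-\xi(\gamma')|=|e(\gamma)-e(\gamma')|\,|\xi(\gamma)|\,|\xi(\gamma')|$.

\begin{lemma}\label{lem.cost}
The indicator of a frequency of norm at most $4/L$ has cost at most $1$. For every integer $r\geq1$, the function $\xi^r$ has cost at most $n^{4r}$.
\end{lemma}

\begin{proof}
If $\|\gamma\|\leq4/L$, then $e(\gamma)\in U$, and we take $\mu$ to be the unit mass at this point.

For the second claim put $\kappa_r(h)=\sum_{\gamma\neq0}\xi(\gamma)^re(h\gamma)$ for $r\geq0$. For $1\leq h<N$ we have $\kappa_0(h)=-1$ and $\kappa_r(h)-\kappa_r(h-1)=\kappa_{r-1}(h)$. So on $\{0,\dots,N-1\}$ the function $\kappa_r$ agrees with a polynomial of degree at most $r$, and it is bounded there by $n^{r+1}$. By Newton's interpolation formula, on this set
\[
\kappa_r(h)=\sum_{j\leq\min(r,N-1)}v_j\binom hj\qquad\text{with}\qquad|v_j|\leq2^jn^{r+1}.
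\]
The circle $|z-1|=1/n$ lies in $U$, and
\[
\binom hj=\frac1{2\pi i}\oint_{|z-1|=1/n}\frac{z^h\,dz}{(z-1)^{j+1}}.
\]
This represents $\binom hj$ by a measure of total variation $n^j$. The cost of $\xi^r$ is thus at most $(r+1)(2n)^rn^{r+1}\leq n^{4r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $R_i=\lceil L\Lambda^{24-2i}\rceil$ for $1\leq i\leq6$. If $\|\alpha_i\|\leq4/L$, let $\phi_i$ be the indicator of $\alpha_i$. Otherwise let
\[
\phi_i=\Big(\frac{\xi}{\xi(\alpha_i)}\Big)^{R_i}\prod_{\gamma\in E_i}\frac{\xi-\xi(\gamma)}{\xi(\alpha_i)-\xi(\gamma)}.
\]
In the second case $|E_i|\leq L\Lambda\leq R_i$ by Lemma \ref{lem.few}. So $\phi_i$ is a polynomial in $\xi$ of degree at most $2R_i$, without constant term. By \eqref{e.xi}, the moduli of its coefficients sum to at most $2^{R_i}n^{2R_i}$. In both cases, therefore, $\phi_i(\alpha_i)=1$ and $\phi_i$ has cost at most $n^{11R_i}$, by Lemma \ref{lem.cost}.

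We claim that every competitor $(\gamma;W)$ at $i$ with $\gamma_i\neq\alpha_i$ satisfies
\begin{equation}\label{e.kill}
|\phi_i(\gamma_i)|\leq2^{-R_i/2}n^{2L\Lambda}.
\end{equation}
The left side vanishes if $\|\alpha_i\|\leq4/L$ or $\gamma_i\in E_i$. In the remaining case $\theta=\|\alpha_i\|$ satisfies $2\theta<\|\gamma_i\|\leq1/2$. Then
\[
\Big|\frac{\xi(\gamma_i)}{\xi(\alpha_i)}\Big|\leq\frac{\sin\pi\theta}{\sin2\pi\theta}=\frac1{2\cos\pi\theta}\leq2^{-1/2}.
\]
Each factor indexed by $E_i$ has modulus at most $n^2$ by \eqref{e.xi}. This proves \eqref{e.kill}.

Apply \eqref{e.filter} with $k=6+|W|$ to $\phi_1,\dots,\phi_6$ together with the indicators of the entries of $W$. Only relations $(\gamma;W)$ give nonzero terms. Put $\Omega=\prod_{\beta\in W}|\wh a(\beta)|\geq e^{-B|W|}$.

The $\alpha_i$ are strong, and an $N$-th root of unity other than $1$ is at distance at least $4/n$ from $1$. So the term of $(\alpha;W)$ has modulus at least
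\begin{equation}\label{e.mainterm}
4n^{-1}e^{-6B}\,\Omega.
\end{equation}
Any other relation $(\gamma;W)$ is a competitor at the first index $i$ with $\gamma_i\neq\alpha_i$. By \eqref{e.kill} and the bounds $|\phi_l|\leq3n^{11R_l}$, its term has modulus at most
\[
2n^{18}\,\Omega\cdot2^{-R_i/2}n^{2L\Lambda}\prod_{l>i}3n^{11R_l}\leq e^{-R_i/4}\,\Omega\leq e^{-L\Lambda^{12}/4}\,\Omega.
\]
Here we used that $R_i\geq L\Lambda^{12}$, and that $R_l\leq2R_i/\Lambda^2$ for $l>i$. There are at most $n^6$ such terms. Since $B=L\Lambda^{11}$, they add up to less than half of \eqref{e.mainterm}. We conclude that
\[
\Delta\geq2n^{-1}e^{-B(6+|W|)}\,n^{-66R_1}\geq\exp(-L\Lambda^{24}).\qedhere
\]
\end{proof}

\section{Proof of main result: Reconstruction from traces}\label{sec.main}

Write $\P_{\x}$ for the law of a trace of $\x$, and $\dTV$ for total variation distance.

\begin{lemma}\label{lem.tv}
For each $m$ there is a constant $C_1$ such that the following holds for all $n,s,p$ as in Theorem \ref{thm.main}. If $\x,\y\in[m]^{\Z_n}$ have at most $s$ nonzero letters each and are not rotations of each other, then
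\[
\dTV(\P_{\x},\P_{\y})\geq\exp\big(-C_1(s/p)^{1/3}\log^{24}n\big).
\]
\end{lemma}

\begin{proof}
The event that the trace equals $\x$ shows that $\dTV(\P_{\x},\P_{\y})\geq p^n\geq n^{-2n}$. So we may assume that $n$ is large. Let $L=(s/p)^{1/3}$, which lies in $[s^{1/3},n]$. We claim that there are $r\leq k\leq\Lambda^{10}$, $\zeta\in[m]^{r+1}$ and $u$ satisfying \eqref{e.u} with
\begin{equation}\label{e.gap}
|\Psi^{\x}_\zeta(u)-\Psi^{\y}_\zeta(u)|\geq\exp(-2L\Lambda^{24}).
\end{equation}
If some letter $\zeta_0$ occurs a different number of times in $\x$ and $\y$, take $r=0$ and $k=1$. Otherwise both strings have the same number $N$ of nonzero letters, and $1\leq N\leq s$. Their gap sequences are not rotations of each other, so Proposition \ref{prop} and Lemma \ref{lem.exp} give \eqref{e.gap}.

Let $w_t=(u_t-q)/p$ and $f(\X)=\Psi^{\X}_\zeta(w)$. By Lemma \ref{lem.id},
\[
|\E_{\x}f-\E_{\y}f|\geq n^{-2(k+1)}\exp(-2L\Lambda^{24}).
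\]
Next we bound the second moment of $f$. With $\rho=\max(1,|w_1|,\dots,|w_r|)$ we have $|f|\leq n^{k+1}\rho^\nu$, where $\nu$ is the number of nonzero letters of $\X$. By \eqref{e.u},
\[
q+p|w_t|^2=1+2\operatorname{Re}(u_t-1)+\frac{|u_t-1|^2}p\leq1+\frac{4k}n+\frac{3600k^2}{pL^2}.
\]
Under either law $\nu$ is binomial, with at most $s$ trials and success probability $p$. Since $s/(pL^2)=L$, we get under either law
\[
\E|f|^2\leq n^{2k+2}(q+p\rho^2)^s\leq n^{2k+2}\exp(4k+3600k^2L)\leq\exp(L\Lambda^{21}).
\]
The Cauchy--Schwarz inequality gives
\[
|\E_{\x}f-\E_{\y}f|^2\leq2\,\dTV(\P_{\x},\P_{\y})\,\big(\E_{\x}|f|^2+\E_{\y}|f|^2\big).
\]
Hence $\dTV(\P_{\x},\P_{\y})\geq\exp(-5L\Lambda^{24})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\delta$ be the lower bound in Lemma \ref{lem.tv}. The candidates are the circular strings of length $n$ with at most $s$ nonzero letters, taken up to rotation. For each pair of candidates, fix a set of traces whose probabilities under the two laws differ by at least $\delta$. The winner of the pair is the candidate whose probability is closer to the observed frequency of this set, with ties broken arbitrarily. Output the candidate that wins all of its pairs, if there is one.

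By Hoeffding's inequality, the true string loses a given pair with probability at most $\exp(-T\delta^2/2)$. The procedure therefore fails with probability at most $m^n\exp(-T\delta^2/2)$. This is at most $\eps$ once
\[
T\geq2\delta^{-2}\big(n\log m+\log(1/\eps)\big).
\]
The value of $T$ in the theorem satisfies this inequality when $C$ is large enough in terms of $m$.
\end{proof}

\section{Proof of main result: Reconstruction from subwords}\label{sec.deck}

\begin{proof}[Proof of Theorem \ref{thm.deck}]
Suppose that $\x$ and $\y$ have the same circular $k$-deck and are not rotations of each other. By increasing $C$ we may assume that $k\geq8$. Every set of $\ell\leq k$ positions lies in exactly $\binom{n-\ell}{k-\ell}$ sets of $k$ positions. So the circular $\ell$-decks of $\x$ and $\y$ also agree for all $\ell\leq k$.

Take $p=k/(8n)\geq n^{-2}$. The length of a trace has the same binomial law for both strings. Given that the length is $\ell$, the trace is a uniform sample from the circular $\ell$-deck. The two traces can thus be coupled to agree whenever their length is at most $k$, and
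\[
\dTV(\P_{\x},\P_{\y})\leq\binom nkp^k\leq(e/8)^k\leq e^{-k}.
\]
Lemma \ref{lem.tv} with $s=n$ now gives $k\leq C_1(8n^2/k)^{1/3}\log^{24}n$, that is,
\[
k\leq(2C_1)^{3/4}\sqrt n\log^{18}n.
\]
This contradicts the hypothesis on $k$ when $C>(2C_1)^{3/4}$.
\end{proof}

\end{document}
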